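# Exact higher-spin spectrum and stability of the fuzzy 4-hyperboloid $H^4_n$ in Yang–Mills matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the quadratic action of the Yang–Mills matrix model around the fuzzy hyperboloid $H^4_n$ at finite $n$, without any semi-classical approximation. The tangential fluctuations are stable for every $n\ge1$, whereas the minimal hyperboloid $n=0$ has a band of negative modes. For $n\geq2$ we obtain the complete physical spectrum and the optimal gap. Besides the known continuum, the spectrum contains discrete modes. For each spin $s\ge2$, one of them has an eigenvalue of order $1/n^2$. The spin 2 mode of this type sets the gap for $n\ge7$, which behaves as $64/(5n^2)$.

## 1 Introduction

The fuzzy hyperboloid $H^4_n$ [1] is an $SO(4,1)$-covariant quantum space built on a doubleton representation $\mathcal H_n$ of $SO(4,2)$. It solves the IKKT model [2] with a mass term, and its fluctuations form a higher-spin gauge theory. Sperling and Steinacker [3] organized these fluctuations by means of a Poisson calculus. They showed that the tangential modes have non-negative kinetic terms in the semi-classical limit $n\to\infty$, and they left the fully non-commutative case open.

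Later work has addressed related questions. A semi-classical no-ghost theorem for the associated cosmological space-time was given in [4], together with bounds on the Laplacian of $H^4_n$ for principal series modes. The exact harmonic analysis of scalar fields on fuzzy $H^2$ was used in [5], and the algebra of the minimal case $n=0$ was studied in [6]. To our knowledge, the stability of $H^4_n$ has not been decided for any finite $n$.

Two difficulties stand in the way. First, the exact tangential condition $\{X^a,\mathcal A_a\}=0$ is not preserved by the kinetic operator, so that the spectrum depends on $n$. Second, there are normalizable discrete modes outside the principal series. On some of them the semi-classical eigenvalue formula gives zero, and on others it gives a negative number. Stability therefore depends on the sign of the $1/n^2$ corrections and on exactly which modes exist.

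We resolve both points. The results, stated precisely in Theorems 1 and 2, are as follows.

- $H^4_n$ is tangentially stable if and only if $n\ge1$. In that case the only null directions are gauge transformations.
- For $n\ge2$, all physical eigenvalues are given in closed form, and the optimal gap is determined.
- The would-be negative modes do not exist, and the would-be zero modes acquire positive eigenvalues.

We also diagonalize the mixing with the radial modes, which was left unresolved in [3].

Our main tool is the algebra $\mathfrak{su}(1,1)\oplus\mathfrak{su}(2)$, which commutes with $SO(4,1)$ on the operators over Fock space. This is the known dual pair $(Sp(1,1),O^*(4))$ [7, 8], and we claim no novelty for the resulting decomposition of scalar functions. Expressing the vector Laplacian through Casimirs follows [9, 3]. The new step is a completeness relation for six vector operators, which reduces the constrained problem to a $3\times3$ matrix.

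Section 2 sets up the algebra and Section 3 treats the scalar modes. Section 4 states and proves the theorems, and Section 5 discusses their scope. The algebraic identities and a decay estimate are proved in the appendices.

## 2 The fuzzy hyperboloid $H^4_n$

### 2.1 Oscillator realization

We set the length scale $r$ of [3] to one and use $\eta=\mathrm{diag}(-1,1,1,1,1)$. The gamma matrices satisfy
$$\{\gamma^a,\gamma^b\}=-2\eta^{ab},\qquad \gamma^{a\dagger}=\gamma^0\gamma^a\gamma^0,\qquad \gamma^0=\mathrm{diag}(-1,-1,1,1).$$
The charge conjugation matrix $\Omega=-\Omega^T=-\Omega^{-1}$ is chosen real. It commutes with $\gamma^0$, and all $\gamma^a\Omega$ are antisymmetric.

On the Fock space $\mathcal F$ of four bosonic oscillators, let $\psi=(a_1^\dagger,a_2^\dagger,b_1,b_2)^T$ and $\bar\psi=\psi^\dagger\gamma^0$, so that $[\psi_\alpha,\bar\psi^\beta]=\delta_\alpha^\beta$. Define
$$X^a=\tfrac12\bar\psi\gamma^a\psi,\qquad M^{ab}=i[X^a,X^b],\qquad N=\bar\psi\psi+2=N_b-N_a .$$
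These operators satisfy [3]
$$[M_{ab},X_c]=i(\eta_{ac}X_b-\eta_{bc}X_a),\qquad X_aX^a=1-\tfrac14N^2,\qquad \tfrac12M_{ab}M^{ab}=\tfrac12(N^2-4). \tag{2.1}$$
The doubleton $\mathcal H_n$ is the eigenspace $N=n\ge0$, and the $X^a$ restricted to it define $H^4_n$.

A *finite matrix* is an operator with finitely many non-zero entries in the Fock basis. We write $\langle\phi,\phi'\rangle=\mathrm{Tr}\,\phi^\dagger\phi'$, and HS stands for Hilbert–Schmidt. Multiplication by oscillators preserves finite matrices, and it acts entrywise on arbitrary ones.

### 2.2 Algebraic properties

For $\Gamma\in\{1,\gamma^a\}$, define the following operations on matrices over $\mathcal F$, where $W$ denotes Weyl ordering:
$$
\begin{aligned}
K_+(\Gamma)\phi&=\Gamma_\alpha{}^\beta\,\bar\psi^\alpha\phi\,\psi_\beta, & K_0(\Gamma)\phi&=\tfrac12\{(\bar\psi\Gamma\psi)_W,\phi\},\\
J_+(\Gamma)\phi&=(\Gamma\Omega)_{\alpha\beta}\,\bar\psi^\alpha\phi\,\bar\psi^\beta, & J_3(\Gamma)\phi&=\tfrac12[(\bar\psi\Gamma\psi)_W,\phi].
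\end{aligned}\tag{2.2}
$$
Let $K_-(\Gamma)$ and $J_-(\Gamma)$ be the adjoints, and write $K_\pm=K_1\pm iK_2$, $J_\pm=J_1\pm iJ_2$.

For $\Gamma=1$ we obtain six operators $\mathcal J_M=(K_0,K_1,K_2,J_1,J_2,J_3)$. They commute with $L_{ab}=[M_{ab},\cdot]$ and generate $\mathfrak{su}(1,1)\oplus\mathfrak{su}(2)$:
$$[K_0,K_\pm]=\pm K_\pm,\quad [K_-,K_+]=2K_0,\quad [J_3,J_\pm]=\pm J_\pm,\quad[J_+,J_-]=2J_3 .$$
The Casimirs are $K^2=K_0^2-K_1^2-K_2^2$ and $J^2$. The matrices on $\mathcal H_n$ are those of weight $K_0=n$, $J_3=0$.

For $\Gamma=\gamma^a$ we obtain six vector operators $V_M^a=(E_0^a,E_1^a,E_2^a,D_1^a,D_2^a,D_3^a)$, which transform like $\mathcal J_M$. Two of them are familiar:
$$E^a:=E_0^a=\{X^a,\cdot\},\qquad D^a:=D_3^a=[X^a,\cdot].$$
We denote contraction with $\eta$ by a dot, and we set
$$g=\mathrm{diag}(-1,1,1,1,1,1),\qquad \hat g=\mathrm{diag}(1,-1,-1,1,1,1),\qquad \Box=J^2-K^2+2 .$$

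**Proposition 1.** *The following identities hold:*
$$D\cdot D=\Box-J_3^2,\qquad C_{\rm ad}:=\tfrac12L_{ab}L^{ab}=J^2+K^2-2, \tag{2.3}$$
$$V_M\cdot V_N=(\Box-2)g_{MN}+2\hat g_{MN}-\mathcal J_M\mathcal J_N-2[\mathcal J_M,\mathcal J_N], \tag{2.4}$$
$$\boxed{\;g^{MN}V^a_MV^b_N=(\Box-2)\,\eta^{ab},\qquad g^{MN}V^a_M\mathcal J_N=0\;} \tag{2.5}$$

The proof is in Appendix A. On $\mathcal H_n$, the operator $\Box$ is thus the matrix Laplacian $[X^a,[X_a,\cdot]]$, and the spin Casimir $C_{\rm ad}+\Box$ of [3] equals $2J^2$. Moreover,
$$E\cdot D=0,\qquad E\cdot E=-y,\qquad y:=\Box+n^2-4 . \tag{2.6}$$

## 3 Functions and higher-spin modes

Each $\mathcal J_M$ is a sum of a $b$-oscillator part and an $a$-oscillator part. The HS operators over the $b$-oscillators form a Fock space in four variables. Its decomposition into spherical harmonics is $\bigoplus_{j}(j)\otimes(j)\otimes\pi^+_{j+1}$, with $j\in\frac12\mathbb N_0$. The three factors carry one $SU(2)$ in $Spin(4)$, the algebra of the $J_i$, and the algebra of the $K_m$. Here $\pi_k^\pm$ denotes the discrete series with extreme weight $\pm k$. The $a$-oscillators give the same result with $\pi^-_{j'+1}$. Hence
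$$\mathrm{HS}(\mathcal F)=\bigoplus_{j,j'}\ (j,j')\otimes[\,j\otimes j'\,]_J\otimes[\pi^+_{j+1}\otimes\pi^-_{j'+1}]_K .$$
We only need integer spin $J^2=s(s+1)$, for which $j-j'$ is an integer with $|j-j'|\le s$.

We use the following known result ([10]; [11], Proposition 2.1 and Theorem 2.2). The product $\pi^+_{j+1}\otimes\pi^-_{j'+1}$ is the multiplicity-free sum of the integral over the principal series and of the $\pi_q^{\pm}$ with $q=1,\dots,|j-j'|$. The sign is that of $j-j'$. On each weight space, the finite vectors correspond to the polynomials in $K^2$, with a continuous dual Hahn measure.

The matrices of integer spin therefore form a direct integral $\int d\mu(\tau)\,\tau\otimes\mathcal M_\tau$ over irreducible representations $\tau$ of $\mathfrak{su}(1,1)\oplus\mathfrak{su}(2)$. The multiplicity spaces $\mathcal M_\tau\ne0$ carry the $SO(4,1)$ action and will be suppressed. We label $\tau$ by $J^2=\sigma^2-\frac14$ and $K^2=\omega^2-\frac14$, so that
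$$\boxed{\;\Box=\sigma^2-\omega^2+2,\qquad \sigma=s+\tfrac12,\qquad \omega=i\nu\ \ (\nu>0)\quad\text{or}\quad\omega=q-\tfrac12\ \ (1\le q\le s)\;}\tag{3.1}$$
We call these the *continuous* and the *discrete* modes. The principal series contains every integer weight $K_0$, while $\pi^+_q$ contains the weights $K_0\ge q$. In particular,
$$\Box\ge\tfrac94\quad(s=0),\qquad \Box\ge4\quad(s\ge1). \tag{3.2}$$

The continuous dual Hahn measure decays like $e^{-\pi\nu}$, up to powers of $\nu$. Polynomials are dense for such measures, which gives:

**(P)** At fixed spin, finite matrices are dense in the norm $\|(1+|K^2|)^k\phi\|$ for every $k$.

Consequently, entrywise identities between HS matrices that involve polynomials in $\mathcal J_M$ also hold in almost every fiber $\tau$.

Finally, let $\ell=\{X^0,\cdot\}$. Up to constants, this is the total number operator. It is positive, it commutes with the $J_i$, and every $V_M^a$ is bounded relative to it. Appendix B proves:

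**Lemma 2.** *Suppose that $\Box-z\ge1+\epsilon$ on the matrices of spin $s$, with $\epsilon>0$. Then for every finite $\phi$ of spin $s$, the equation $(\Box-z)B=\phi$ has a solution with $\ell B$ Hilbert–Schmidt.*

## 4 Matrix model realization and fluctuations

### 4.1 Quadratic action and main results

The matrices $X^a$ solve the equations of motion of
$$S[Y]=\mathrm{Tr}\Big(-\tfrac14[Y_a,Y_b][Y^a,Y^b]+2Y_aY^a\Big).$$
Put $Y^a=X^a+\mathcal A^a$, where the $\mathcal A^a$ are finite matrices on $\mathcal H_n$. The quadratic part of the action is $\frac12Q[\mathcal A]$, with
$$Q[\mathcal A]=\langle\mathcal A,\mathcal D^2\mathcal A\rangle-\|D\cdot\mathcal A\|^2,\qquad \mathcal D^2=\Box+4-2\mathcal I,\qquad(\mathcal I\mathcal A)_a=iL_{ab}\mathcal A^b . \tag{4.1}$$
Here $\langle\mathcal A,\mathcal A'\rangle=\eta^{ab}\langle\mathcal A_a,\mathcal A'_b\rangle$. This is the form studied semi-classically in [3]. Both forms split into the contributions of the Hermitian and anti-Hermitian parts of $\mathcal A$, so we may work with complex fluctuations.

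A fluctuation is *tangential* if
$$E\cdot\mathcal A=\{X^a,\mathcal A_a\}=0 .$$
This linearizes the gauge-invariant constraint $Y_aY^a=1-n^2/4$ proposed in [3]. The mass term acts as its Lagrange multiplier, so $Q$ restricted to tangential modes is the Hessian of the constrained model. The gauge modes $D_a\chi$ are tangential by (2.6).

**Theorem 1.**

(i) *For $n\ge1$, every tangential fluctuation satisfies $Q[\mathcal A]\ge0$. Equality holds if and only if $\mathcal A_a=[X_a,\chi]$ with $\chi$ Hilbert–Schmidt.*

(ii) *For $n=0$, there are Hermitian tangential fluctuations with $Q[\mathcal A]<0$.*

(iii) *For $n\ge2$, the inner product is positive definite on tangential fluctuations, and*
$$Q[\mathcal A]\ \ge\ \gamma_n\,\inf_\chi\,\langle\mathcal A-D\chi,\mathcal A-D\chi\rangle ,$$
*where $\chi$ runs over finite matrices. The optimal constant is*
$$\boxed{\;\gamma_n=\min\Big\{\frac14+\frac4{4n^2+1},\ \ \frac{128}{5n^2+16+n\sqrt{25n^2+96}}\Big\}\;}$$
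*The second entry is the smaller one exactly when $n\ge7$.*

To state the spectrum, regard $\Box$ and $y$ as functions of $\tau$, and put $c=\sigma^2+\omega^2-\frac52$. Let $u_-<u_+$ be the roots of
$$P(\lambda)=y\,(\lambda^2-\tfrac14)-c\,(\lambda-\tfrac12)-n^2s(s+1). \tag{4.2}$$

**Theorem 2.** *Let $n\ge2$. The completion of the space of tangential fluctuations modulo gauge modes is a direct integral. It contains one copy of $\mathcal M_\tau$ for each entry of the following table, on which $Q$ acts by the listed eigenvalue.*

| eigenvalue | continuous modes | discrete modes |
|---|---|---|
| $h_0=\Box$ | $s\ge1$ | $1\le q\le\min(s-1,\,n)$ |
| $h_+=\Box+2-4u_+$ | $s\ge1$ | $1\le q\le\min(s-1,\,n-1)$ |
| $h_-=\Box+2-4u_-$ | $s\ge1$ | $1\le q\le\min(s,\,n+1)$ |
| $h_{\rm sc}=\Box+4+4\Box/y$ | $s=0$ | none |

Sections 4.2–4.6 prove both theorems.

### 4.2 Fluctuation modes

To each $\mathcal A$ we associate the six scalars $V_M\cdot\mathcal A$. Conversely, six scalars $\phi_M$ of the corresponding weights define a fluctuation $V\phi=g^{MN}V_M\phi_N$. With the pairing $(\phi',\phi)=g^{MN}\langle\phi'_M,\phi_N\rangle$, we have
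$$\langle\mathcal A,V\phi\rangle=(V\cdot\mathcal A,\phi),\qquad V\cdot(V\phi)=G\phi, \tag{4.3}$$
where $G$ is the Gram operator given by (2.4). In each fiber $\tau$, it is a matrix of size at most six.

The total Casimir on vectors is $C_{\rm tot}=C_{\rm ad}-2\mathcal I+4$. Since the $V_M$ are vector operators, $V_M\cdot C_{\rm tot}\mathcal A=C_{\rm ad}\,V_M\cdot\mathcal A$. By (2.3),
$$\mathcal D^2=C_{\rm tot}+4-2K^2 . \tag{4.4}$$

**The $D$ modes.** The triplet $\phi_i$ that multiplies $D_i$ couples to total spin $s+1$, $s$ or $s-1$. These channels are present if $\tau$ contains the weight $K_0=n$. For $s=0$, only the first exists.

The middle channel has the form $\phi_i=J_i\chi$. By (2.5), the vector $\phi_M=\mathcal J_M\chi$ is annihilated by $G$ and is orthogonal to every $V\cdot\mathcal A$. We subtract it in each fiber, which removes the middle channel.

Call the remaining components $\phi^\pm$. On them $J_i\phi_i=0$, and $i\epsilon_{ijk}J_k$ has the eigenvalues $-s$ and $s+1$. By (2.4), they decouple from the $E$ triplet, and $G$ acts by
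$$G_\pm=(\sigma\pm1)^2-\omega^2 . \tag{4.5}$$
Since the $D_i$ commute with $K^2$, equation (4.4) gives
$$D_i\cdot\mathcal D^2\mathcal A=\Box\,(D_i\cdot\mathcal A). \tag{4.6}$$

**The $E$ modes.** Let $\alpha_0=E\cdot\mathcal A$ and $\alpha_\pm=E_\pm\cdot\mathcal A/\sqrt2$. The components $\alpha=(\alpha_-,\alpha_0,\alpha_+)$ have weights $n-1,n,n+1$, and the pairing has the signs $(+,-,+)$. The matrix elements of $K_+$ between these weights are
$$\kappa_\pm=\sqrt{(n\pm\tfrac12)^2-\omega^2}.$$
The triplet commutation relations give
$$[E_0,K^2]=K_+E_--K_-E_++2E_0,\qquad[E_\pm,K^2]=(2\mp2K_0)E_\pm\pm2K_\pm E_0 .$$
Hence $K^2\mathcal A$ has the components $(K^2+2\hat u-1)\alpha$, where
$$\hat u=\begin{pmatrix}\frac12+n&-\kappa_-/\sqrt2&0\\ \kappa_-/\sqrt2&\frac32&-\kappa_+/\sqrt2\\0&\kappa_+/\sqrt2&\frac12-n\end{pmatrix},\qquad\det(\lambda-\hat u)=(\lambda-\tfrac12)\big((\lambda-1)^2-\omega^2\big). \tag{4.7}$$
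If a weight does not occur in $\tau$, its row and column are deleted. The matrix $\hat u$ is self-adjoint for the pairing. By (4.4), $\mathcal D^2\mathcal A$ has the components
$$(\Box+2-4\hat u)\,\alpha . \tag{4.8}$$
Evaluating (2.4) on this triplet and comparing with (4.7), we find
$$G=\begin{pmatrix}\Box-2-2n-\frac{\kappa_-^2}2&\frac{(n+2)\kappa_-}{\sqrt2}&-\frac{\kappa_-\kappa_+}2\\[2pt]-\frac{(n+2)\kappa_-}{\sqrt2}&y&-\frac{(n-2)\kappa_+}{\sqrt2}\\[2pt]-\frac{\kappa_-\kappa_+}2&\frac{(n-2)\kappa_+}{\sqrt2}&\Box-2+2n-\frac{\kappa_+^2}2\end{pmatrix}=\sigma^2-\hat u^2 . \tag{4.9}$$

### 4.3 Completeness

The next statement guarantees that no mode is missed.

**Proposition 3.** *For $n\ge1$, every finite fluctuation can be written as $\mathcal A=V\phi$ with Hilbert–Schmidt $\phi_M$.*

*Proof.* The spin components of a finite matrix are finite. We may therefore assume that the matrices $\mathcal A_a$ have a definite spin.

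If this spin is at least one, then (3.2) and Lemma 2 give $\mathcal A=(\Box-2)B$ with $\ell B$ Hilbert–Schmidt. By (2.5), $\mathcal A=V\phi$ with $\phi=V\cdot B$, which is HS.

Now let the spin be zero, so that $\Box-2=-K^2\ge\frac14$ on $\mathcal A$. Let $f(K^2)=-1/K^2$ on the continuous modes and $f=0$ on the discrete ones. Put
$$\mathcal A^D=D_i\,f(K^2)\,(D_i\cdot\mathcal A)=f(K^2)\,D_i(D_i\cdot\mathcal A).$$
The second equality follows by approximating $f$ with polynomials. Thus $\mathcal A^D$ is HS of spin zero, and $-K^2\mathcal A^D=D_i(D_i\cdot\mathcal A)$.

For $\sigma=\frac12$, the kernel of (4.9) is spanned by $k=(\kappa_-/\sqrt2,\,n,\,\kappa_+/\sqrt2)$, which satisfies $\hat uk=\frac12k$. By (2.5), $\alpha$ lies in $k^\perp=\mathrm{ran}(\hat u-\frac12)$. On this subspace, $(\hat u+\frac12)(\frac52-\hat u)=\Box$.

Lemma 2 with $z=0$ gives a solution of $\Box\xi=(\frac52-\hat u)\alpha$ with $\ell\xi$ Hilbert–Schmidt. It satisfies $\xi\in k^\perp$ and $(\hat u+\frac12)\xi=\alpha$. Define
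$$\phi=\tfrac1n\,(-\xi_-,\,0,\,\xi_+).$$
Then $(\frac12-\hat u)\phi=\xi$. Indeed, the outer components agree by (4.7). The middle ones then agree because both sides lie in $k^\perp$ and $n\ne0$. Hence $G\phi=\alpha$.

The fluctuation $\mathcal A^E=V\phi$ is HS. It has the same $\alpha$ as $\mathcal A$, and $D_i\cdot\mathcal A^E=0$ by (2.4). Now (2.5) gives $K^2(\mathcal A-\mathcal A^D-\mathcal A^E)=0$. Since $-K^2\ge\frac14$ on HS matrices of spin zero, $\mathcal A=\mathcal A^D+\mathcal A^E$. ∎

By (4.3) and (P), we have $V\cdot\mathcal A=G\phi$ in almost every fiber. Equations (4.6) and (4.8) then give the exact expansions
$$\langle\mathcal A,\mathcal A\rangle=\int d\mu\,\Big[\sum_\pm G_\pm|\phi^\pm|^2+(\phi,G\phi)_E\Big], \tag{4.10}$$
$$Q[\mathcal A]=\int d\mu\,\Big[\Box\sum_\pm G_\pm|\phi^\pm|^2-\Big|\sum_\pm\sqrt{w_\pm}\,G_\pm\phi^\pm\Big|^2+\big(\phi,G(\Box+2-4\hat u)\phi\big)_E\Big]. \tag{4.11}$$
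The subscript $E$ refers to the $E$ triplet. The numbers $w_\pm=(\sigma\pm\frac12)/(2\sigma)$ are the squared Clebsch–Gordan coefficients $\langle s\,0;1\,0|s\pm1\ 0\rangle^2$. These formulas also hold for $n=0$ whenever $\mathcal A=V\phi$ with finite $\phi$.

The tangential condition is $(G\phi)_0=0$, and it involves only the $E$ triplet. Given finite matrices $\phi_\pm$, the triplet
$$\big(y\phi_-,\ -G_{0-}\phi_--G_{0+}\phi_+,\ y\phi_+\big) \tag{4.12}$$
is finite and satisfies this condition. Wherever $y\ne0$, such triplets fill the tangential subspace of the fiber. By (P), every tangential wave packet with compact spectral support away from $y=0$ is therefore a limit of finite tangential fluctuations, with convergence of both (4.10) and (4.11). The same is true for the $D$ modes and for the gauge modes.

### 4.4 Diagonalization

**The $D$ modes.** The gauge mode $D\chi$ corresponds to $\phi^\pm=\sqrt{w_\pm}\,\chi$. Its squared norm is $\Box|\chi|^2$, because $\sum_\pm w_\pm G_\pm=\Box$. The first two terms in (4.11) therefore equal $\Box$ times the squared norm of the component orthogonal to the gauge mode.

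We always have $G_+>0$. For $s\ge1$ we have $G_->0$, except that $G_-=0$ at $q=s$. There is thus one physical $D$ mode for $s\ge1$, provided that $q\le\min(s-1,n)$ in the discrete case. This is the first row of the table.

**The $E$ modes.** Let $\Phi$ be the triplet space modulo $\ker G$. It carries the non-degenerate form $\mathcal N(\phi,\phi')=(\phi,G\phi')$, for which $\hat u$ is self-adjoint. The middle basis vector $e_0$ satisfies $\mathcal N(e_0,e_0)=-y$, and the tangential subspace is its orthogonal complement. For $y\neq0$, the form $Q$ is represented there by $\Box+2-4U$, where $U$ is the compression of $\hat u$ to $e_0^\perp$.

Cramer's rule gives
$$\det(\lambda-U)=y^{-1}\,\det{}_\Phi(\lambda-\hat u)\,\big[G(\lambda-\hat u)^{-1}\big]_{00}.$$
We also have $G(\lambda-\hat u)^{-1}=(\sigma^2-\lambda^2)(\lambda-\hat u)^{-1}+\lambda+\hat u$. If $\dim\Phi=3$, it follows that $y\det(\lambda-U)$ equals
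$$(\sigma^2-\lambda^2)\big((\lambda-\tfrac12)^2-n^2\big)+(\lambda+\tfrac32)(\lambda-\tfrac12)\big((\lambda-1)^2-\omega^2\big)=P(\lambda). \tag{4.13}$$
If one eigenvalue of $\hat u$ is missing from $\Phi$, then $P$ is divided by the corresponding linear factor.

From (4.13) we read off
$$
\begin{gathered}
P(\sigma)=s(s+2)\big((\sigma-1)^2-\omega^2\big),\qquad P(-\sigma)=(s^2-1)\big((\sigma+1)^2-\omega^2\big),\\
P(\tfrac12)=-n^2s(s+1).
\end{gathered}\tag{4.14}
$$
For $n,s\ge1$, we have $y>0$ by (3.2). Therefore
$$-\sigma\le u_-<\tfrac12<u_+\le\sigma . \tag{4.15}$$

For $n\ge1$, the following cases exhaust all fibers with a non-zero $E$ triplet.

1. Let $s\ge1$, with $\tau$ continuous or $q\le\min(s,n)-1$. Then $\dim\Phi=3$, and both roots $u_\pm$ occur.
2. Let $q=\min(s,n)$. Then the eigenvalue $1+\omega$ is missing. For $q=n$, the weight $n-1$ is absent. For $q=s<n$, we have $1+\omega=\sigma$, so that its eigenvector spans $\ker G$. Since $1+\omega>\frac12$, the remaining root is $u_-$.
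3. Let $q=n+1\le s$. Only $\phi_+$ exists, and it is tangential. Here $\hat u=\frac12-n$, which is the root $u_-$ of (4.13).
4. Let $s=0$. Then the eigenvalue $\frac12$ is missing and $c=-\Box$. The remaining root is $-\Box/y-\frac12$, which gives $h_{\rm sc}$.

This yields the other three rows of the table.

**Positivity of the inner product.** Let $\mathcal A$ be finite and tangential, and suppose that $y\ge0$ on the spin sectors containing its components. The tangential condition reads $\ell\mathcal A^0=\sum_{a=1}^4E^a\mathcal A^a$. With $\chi=\ell^{-1}\mathcal A^0$, equation (2.6) gives
$$\sum_{a=1}^4\|E^a\chi\|^2=\|\mathcal A^0\|^2-\langle\chi,y\chi\rangle\le\|\mathcal A^0\|^2,\qquad \|\mathcal A^0\|^2=\sum_{a=1}^4\langle E^a\chi,\mathcal A^a\rangle .$$
The Cauchy–Schwarz inequality implies $\langle\mathcal A,\mathcal A\rangle\ge0$.

Apply this to the fluctuations (4.12). For $n,s\ge1$, it shows that $\mathcal N\ge0$ on the tangential subspace of almost every fiber. Since $\mathcal N$ is non-degenerate there, it is positive definite.

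For $s=0$ and any $n\geq 0$, the space $\Phi$ is two-dimensional, and $\hat u$ has the non-real eigenvalues $1\pm i\nu$ on it. Hence $\mathcal N$ has signature $(1,1)$, and
$$\mathcal N\ \text{has the sign of}\ y\ \text{on the tangential line.} \tag{4.16}$$
For $n\ge2$ we have $y>0$ in every fiber, so the inner product is positive definite on all tangential modes. Together with the density statement following (4.12), this proves Theorem 2.

### 4.5 Stability

**Spin $s\ge1$.** Let $n\ge1$. By (4.15), $h_->\Box=h_0\ge4$. Using $P(\sigma)=y(\sigma-u_+)(\sigma-u_-)$, the remaining eigenvalue is
$$h_+=(\sigma-2)^2-\omega^2+\frac{4P(\sigma)}{y(\sigma-u_-)}\ \ge\ (\sigma-2)^2-\omega^2+\frac{2s(s+2)\big((\sigma-1)^2-\omega^2\big)}{\sigma\,y}. \tag{4.17}$$
It occurs only for $\omega=i\nu$ or $0<\omega\le\sigma-2$. In both cases $(\sigma-2)^2-\omega^2\ge0$, and the last term is strictly positive. Hence $h_+>0$.

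**Spin 0.** By (4.16), the sign of $Q$ on the tangential line is that of
$$y\,h_{\rm sc}=\Box^2+(n^2+4)\Box+4(n^2-4),\qquad\Box>\tfrac94 . \tag{4.18}$$
This expression increases with $\Box$ and with $n$. At $\Box=\frac94$ and $n=1$ it equals $\frac{69}{16}$, so it is positive for all $n\ge1$. For $n=1$, both $\mathcal N$ and $h_{\rm sc}$ change sign at $y=0$, which is a set of measure zero.

Thus $Q\ge0$ for $n\ge1$. If $Q[\mathcal A]=0$, then in almost every fiber $\phi$ is a gauge vector modulo $\ker G$, with gauge parameter $\chi=\Box^{-1}D\cdot\mathcal A$. This parameter is HS. By (4.3), the difference $\mathcal A-D\chi$ is orthogonal to all finite fluctuations, so it vanishes. The converse follows from (4.11). This proves Theorem 1(i).

**The $n=0$ case.** Now (4.18) becomes $\Box^2+4\Box-16$, which is negative on the band
$$\tfrac94<\Box<2\sqrt5-2 .$$
A tangential wave packet supported in this band has $Q<0$. So does a sufficiently close finite approximation of the form (4.12), and hence so does its Hermitian or its anti-Hermitian part. This proves Theorem 1(ii).

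### 4.6 The gap

Let $n\ge2$. All eigenvalues $h_0$, $h_-$ and $h_{\rm sc}$ exceed $2$, so it suffices to minimize $h_+$.

For $s=1$, equation (4.14) gives $u_-=-\sigma$. Then (4.17) is an equality:
$$h_+=\big(\tfrac14+\nu^2\big)\Big(1+\frac4{n^2+\frac14+\nu^2}\Big).$$
Its infimum, reached as $\nu\to0$, is $\gamma'=\frac14+\frac4{4n^2+1}<\frac12$.

For $s=2$ and $q=1$, we have $y=n^2+4$, $c=4$ and $h=10-4u$. The equation $P(u)=0$ becomes
$$(n^2+4)h^2-(20n^2+64)h+256=0 .$$
Its smaller root is
$$\gamma''=\frac{128}{5n^2+16+n\sqrt{25n^2+96}}<\frac{64}{5n^2+8}.$$

By (4.17), all other modes lie higher:

- For $s=2$ and continuous $\tau$, we have $h_+\ge\frac14+\frac{72}{5(n^2+17/4)}>\gamma'$.
- For $s\ge3$, with $\tau$ continuous or $q\le s-2$, we have $h_+\ge2$.
- For $s\ge3$ and $q=s-1$, we have
$$h_+\ge\frac{8s(s-1)(s+2)}{(2s+1)(n^2+4s-4)}\ge\frac{240}{7(n^2+8)}>\frac{64}{5n^2+8}.$$

By Theorem 2, the optimal constant is $\min(\gamma',\gamma'')$. Direct evaluation gives $\gamma'<\gamma''$ for $2\le n\le6$. For $n\ge7$ we have $\gamma''<\frac14<\gamma'$, since $\gamma''$ decreases with $n$. This completes the proof of Theorem 1. ∎

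### 4.7 Radial modes

The expansion (4.11) does not assume that $\mathcal A$ is tangential. Without the constraint, the eigenvalues on a continuous $E$ triplet follow from (4.7). They are
$$\Box\quad(\text{for }s\ge1),\qquad\sigma^2+\nu^2\pm4i\nu .$$
The eigenvectors of the complex pair span a plane on which $Q$ has signature $(1,1)$. The unconstrained action is therefore indefinite for every $n$, every spin and every $\nu>0$. Hence the radial constraint cannot be dropped.

### 4.8 Semi-classical limit

As $n\to\infty$ at fixed $\tau$, we have $P/n^2\to\lambda^2-\sigma^2$, and thus
$$h_0=\Box,\qquad h_-\to\Box+4(s+1),\qquad h_+\to\Box-4s .$$
On continuous modes these are the eigenvalues found in [3]. In particular, $h_-$ and $h_+$ belong to the modes called $\mathcal B^{(1)}$ and $\mathcal B^{(4)}$ there.

The discrete modes have $\Box=s^2+s+2-q(q-1)$. They violate the condition $\Box>s^2+s+2$, under which the description by symmetric tensor fields was shown to be invertible in [4].

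At $q=s\ge2$, the limiting formula for $h_+$ would give the negative value $2-2s$. Case 2 of Section 4.4 and Proposition 3 show that this mode does not exist. At $q=s-1$, the limiting formula gives zero. This mode does exist for $n\ge s$, and (4.17) yields
$$\boxed{\;h_+=\frac{8s(s-1)(s+2)}{(2s+1)\,n^2}+O(n^{-4}),\qquad s\ge2\;}\tag{4.19}$$
The semi-classical spectrum thus has an infinite tower of normalizable zero modes. Non-commutativity lifts all of them in the stable direction.

## 5 Conclusion and outlook

**Summary.** The tangential stability of $H^4_n$, previously known in the Poisson limit, holds exactly for every $n\ge1$ and fails for $n=0$. For $n\ge2$ the physical spectrum is explicit and has a gap. At large $n$, this gap is set by a discrete spin 2 mode, at $64r^2/(5n^2)$ to leading order.

The results extend at once to the other bosonic fluctuations of the ten-dimensional model. A stack of $k$ coincident hyperboloids gives $k^2$ copies of the same quadratic form. The five transverse matrices are governed by $\Box+4\ge\frac{25}4$.

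**Discussion and outlook.** Our theorems concern the classical Hessian under the radial constraint. They do not establish non-linear stability, and they do not include fermions or loop corrections. The instability at $n=0$ refers to the five-matrix background $X^a$. It makes no statement about the minimal space-time of [6], which is a different background.

The exact spectrum provides the bosonic input for a one-loop computation on $H^4_n$. Since the eigenvalues (4.19) are small, quantum corrections may compete with them, and they are the first modes to examine. It would also be interesting to find their geometric meaning on twistor space.

## Appendix A: Basic identities for fuzzy $H^4_n$

We prove Proposition 1. Subscripts $L$ and $R$ denote left and right multiplication, and $\hat N=N-2$. Thus $N_{L}=K_0+J_3$ and $N_R=K_0-J_3$.

**Commutators.** Insert (2.2) into the oscillator relations and use the antisymmetry of $\Gamma\Omega$. For $\Gamma=1$ or $\Gamma=\Gamma'$, this gives
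$$[\mathcal J_M(\Gamma),\mathcal J_N(\Gamma')]=f_{MN}{}^P\,\mathcal J_P(\Gamma\Gamma'),$$
where $f$ are the structure constants of Section 2.2. Hence $V_M$ transforms like $\mathcal J_M$. Since $\gamma_a\gamma^a=-5$, we also obtain
$$\eta_{ab}[V^a_M,V^b_N]=-5[\mathcal J_M,\mathcal J_N]. \tag{A.1}$$

**Casimirs.** Let $\mathsf P$ be the flip on $\mathbb C^4\otimes\mathbb C^4$, let $\Pi_{\alpha\gamma}^{\beta\delta}=\Omega_{\alpha\gamma}\Omega_{\beta\delta}$, and let $\Sigma^{ab}=\frac i4[\gamma^a,\gamma^b]$. The Fierz identities are
$$-\gamma_a\otimes\gamma^a=2\mathsf P-1+2\Pi,\qquad \Sigma_{ab}\otimes\Sigma^{ab}=\mathsf P-\Pi .$$
They are checked on the summands $\mathbf{10}\oplus\mathbf5\oplus\mathbf1$. There the left-hand sides take the values $(1,-3,5)$ and $(1,-1,-5)$, respectively.

Contract these identities with $\bar\psi^\alpha\psi_\beta\,\phi\,\bar\psi^\gamma\psi_\delta$. The tensors $1$, $\mathsf P$ and $\Pi$ give the operators $\hat N_L\hat N_R$, $K_+K_-$ and $J_+J_--\hat N_L$. With (2.1), we find
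$$D\cdot D=2-\tfrac14(N_L^2+N_R^2)+K_+K_-+J_+J_--\hat N_L-\tfrac12\hat N_L\hat N_R,$$
$$C_{\rm ad}=\tfrac12(N_L^2+N_R^2)-4-K_+K_-+J_+J_--\hat N_L .$$
Substituting $K_+K_-=K_0^2-K_0-K^2$ and $J_+J_-=J^2-J_3^2+J_3$ gives (2.3).

**Gram operator.** From $D=X_L-X_R$, $E=X_L+X_R$ and (2.1), we have
$$D\cdot E=E\cdot D=-K_0J_3,\qquad D\cdot D+E\cdot E=4-K_0^2-J_3^2 .$$
Consider the symmetric tensor operator
$$\Theta_{MN}=\tfrac12\big(V_M\cdot V_N+V_N\cdot V_M\big)+\tfrac12\{\mathcal J_M,\mathcal J_N\}.$$
Its irreducible parts are $(\mathbf3,\mathbf3)$, $(\mathbf5,\mathbf1)$, $(\mathbf1,\mathbf5)$ and two singlets. An irreducible tensor operator vanishes if one of its components does.

The first relation above therefore removes the part $(\mathbf3,\mathbf3)$. The second relation states that $\Theta_{K_0K_0}+\Theta_{J_3J_3}=4$ is a singlet, which removes both quintets. By (2.3), $\Theta_{J_3J_3}=\Box$. It follows that $\Theta=(\Box-2)g+2\hat g$. Adding the antisymmetric part from (A.1) gives (2.4).

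**Completeness relation.** All $V^a_M$ and $\mathcal J_M$ are Weyl-ordered quadratics in the left and right oscillators. Arrange their symbols in a $6\times6$ matrix $Z$, with five rows $V^a$ and one row $\mathcal J$. Put $\tilde\eta=\mathrm{diag}(\eta,1)$.

The quartic part of (2.4) reads $Z^T\tilde\eta Z=d\,g$, where $d=g^{MN}\mathcal J_M\mathcal J_N$ is a non-zero polynomial. Hence also $Zg^{-1}Z^T=d\,\tilde\eta^{-1}$, which is (2.5) for the symbols.

The Weyl symbol of a symmetrized product of two quadratics is their ordinary product plus a constant. The symmetrized form of (2.5) thus holds up to constant $SO(4,1)$-invariant tensors. There is no invariant vector. A term proportional to $\eta^{ab}$ is excluded by the trace of (2.4), which is $5(\Box-2)$.

It remains to check the commutator terms. We have $g^{MN}[V^a_M,\mathcal J_N]=0$ by covariance. The commutator $[V^a_M,V^b_N]$ is quadratic in the oscillators, so it has no quintet part. Therefore
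$$g^{MN}[V_M^a,V_N^b]=3[D^a,D^b]-3[E^a,E^b]=0,$$
since both commutators on the right equal $-iL^{ab}$. This proves (2.5). ∎

## Appendix B: Decay of the resolvent

We prove Lemma 2 by a weighted estimate of Agmon type. Split $K_m=K_m^{(a)}+K_m^{(b)}$ as in Section 3, so that $\ell=K_0^{(b)}-K_0^{(a)}$. Then $\Box=\Delta+T+T^\dagger$. Here $T=K_+^{(b)}K_-^{(a)}$ raises $\ell$ by two, while
$$\Delta=J^2+2-j(j+1)-j'(j'+1)+\tfrac12(\ell^2-K_0^2)\ \le\ s^2+s+2+\tfrac12\ell^2$$
commutes with $\ell$. In particular, $[\ell,[\ell,\Box]]=4(\Box-\Delta)$. Since $\Box\ge0$, every finite $B$ of spin $s$ satisfies
$$
\begin{aligned}
\mathrm{Re}\langle\ell^2B,(\Box-z)B\rangle&=\langle\ell B,(\Box-z)\ell B\rangle+2\langle B,(\Box-\Delta)B\rangle\\
&\ge\epsilon\|\ell B\|^2-2(s^2+s+2)\|B\|^2 .
\end{aligned}\tag{B.1}
$$

Let $p_\Lambda$ project onto the finite-dimensional space $\ell\le\Lambda$, with $\Lambda$ large enough that $p_\Lambda\phi=\phi$. Solve $p_\Lambda(\Box-z)B_\Lambda=\phi$ in the spin $s$ part of this space. Then $\|B_\Lambda\|\le\|\phi\|$.

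For $B=B_\Lambda$, the left side of (B.1) equals $\mathrm{Re}\langle B_\Lambda,\ell^2\phi\rangle$, which is bounded independently of $\Lambda$. Hence $\|\ell B_\Lambda\|$ is bounded. Any weak limit point $B$ solves $(\Box-z)B=\phi$ entrywise, and $\ell B$ is Hilbert–Schmidt. ∎

## References

[1] K. Hasebe, *Non-compact Hopf maps and fuzzy ultra-hyperboloids*, arXiv:1207.1968.

[2] N. Ishibashi, H. Kawai, Y. Kitazawa and A. Tsuchiya, *A large-N reduced model as superstring*, arXiv:hep-th/9612115.

[3] M. Sperling and H. C. Steinacker, *The fuzzy 4-hyperboloid $H^4_n$ and higher-spin in Yang–Mills matrix models*, arXiv:1806.05907.

[4] H. C. Steinacker, *Higher-spin kinematics & no ghosts on quantum space-time in Yang–Mills matrix models*, arXiv:1910.00839.

[5] J. L. Karczmarek and H. C. Steinacker, *Cosmic time evolution and propagator from a Yang–Mills matrix model*, arXiv:2207.00399.

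[6] A. Manta and H. C. Steinacker, *Minimal covariant quantum space-time*, arXiv:2502.02498.

[7] R. Howe, *Transcending classical invariant theory*, J. Amer. Math. Soc. 2 (1989) 535.

[8] Y. Bao, *The explicit theta correspondence for reductive dual pairs $(Sp(p,q),O^*(4))$*, arXiv:1509.01970.

[9] H. C. Steinacker, *One-loop stabilization of the fuzzy four-sphere via softly broken SUSY*, arXiv:1510.05779.

[10] J. Repka, *Tensor products of unitary representations of $SL_2(\mathbb R)$*, Amer. J. Math. 100 (1978) 747.

[11] W. Groenevelt and E. Koelink, *Meixner functions and polynomials related to Lie algebra representations*, arXiv:math/0109201.
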